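\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,paralist,amsmath,amssymb,amsthm}
\usepackage[text={16.2cm,24cm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\oo}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\low}[2]{{#1}_{(#2)}}
\newcommand{\A}{\mathcal A}
\newcommand{\Obs}{\mathcal O}
\newcommand{\M}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE Topological invariance in Hopf algebra gauge theory\\[.3em]
from a single edge contraction}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the main results of Meusburger and Wise on gauge theory with
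values in a finite-dimensional ribbon Hopf algebra: the theory on a ribbon graph is assembled from
its vertices, its algebra of observables depends only on the associated surface with boundary, and,
in the semisimple case, its algebra of observables on flat connections depends only on the
associated closed surface. We show that it suffices to contract an edge whose starting end comes
first at its vertex. On connections, this contraction is a coalgebra map because an $R$-matrix
cancels against its inverse. Independence of the cilia follows by contracting one edge from either
side, and the statements on curvature reduce to a face with one side. The proof is self-contained
apart from textbook facts on Hopf algebras.
\end{abstract}

\section{Introduction}

This article gives an elementary proof that the observables of a lattice gauge theory with values in
a Hopf algebra depend on a surface and not on the graph that describes it. The algebras in question
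go back to the quantisation of the Fock--Rosly Poisson structure \cite{FR} by Alekseev, Grosse and
Schomerus \cite{AGS} and by Buffenoir and Roche \cite{BR}. Meusburger and Wise \cite{MW} derived them
from axioms, for any finite-dimensional ribbon Hopf algebra $K$. They attach to a ribbon graph
$\Gamma$ an algebra of functions $\A_\Gamma^*$, a subalgebra $\Obs_\Gamma$ of observables and, for
semisimple $K$, a quantum moduli algebra $\M_\Gamma$. Their main result is that the last two are
topological invariants.

The product of $\A^*_\Gamma$ depends on the relative positions of the edge ends, and this makes a
direct verification long. The proof in \cite{MW} treats six graph operations. It distinguishes nine
cases for the multiplicativity of a contraction and five for the commutation of a curvature with an
edge, and it needs a further computation to move a cilium. We compute in one position only and reach
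all other positions by rewriting words. The table lists what each step uses.

\begin{center}\small
\begin{tabular}{l|l}
{\bf step} & {\bf ingredient}\\ \hline
constructing $\A^*_\Gamma$ & the axioms of an $R$-matrix\\
reversing an edge & $(S\oo S)(R)=R$ and the grouplike element\\
contracting an edge & $(S\oo\id)(R)=R^{-1}$\\
moving a cilium & two contractions of the same edge\\
curvature of a monogon & $(\id\oo S)(R)=R^{-1}$, for $S^2=\id$\\
curvature of any face & turning the face into a monogon by the moves above
\end{tabular}
\end{center}

\subsection*{Main Results}

The following are Theorems 2, 3 and 4 of the introduction of \cite{MW}. No result of that paper is
used in their proofs.

\subsubsection*{1. The gauge theory on a graph is assembled from its vertices.}

Cutting all edges in half gives a linear map $G^*$ from the functions on $\Gamma$ to the tensor product
of the vertex algebras $\A_v^*$, which are braided tensor powers of $K^*$.

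\medskip\noindent{\bf Theorem 1:} The map $G^*$ is injective, and its image is a subalgebra that is
stable under gauge transformations. The induced structure is a local Hopf algebra gauge theory on $\Gamma$.

\subsubsection*{2. The observables depend only on the surface with boundary.}

{\bf Theorem 2:} If the thickenings $\dot\Sigma_\Gamma$ and $\dot\Sigma_{\Gamma'}$ of two ribbon graphs
are homeomorphic, then the algebras $\Obs_\Gamma$ and $\Obs_{\Gamma'}$ are isomorphic.

\subsubsection*{3. The observables on flat connections depend only on the closed surface.}

{\bf Theorem 3:} Let $K$ be semisimple over a field of characteristic zero. Then the curvatures of the
faces are central in $\Obs_\Gamma$. If the closed surfaces $\Sigma_\Gamma$ and $\Sigma_{\Gamma'}$ are
homeomorphic, then the algebras $\M_\Gamma$ and $\M_{\Gamma'}$ are isomorphic.

\medskip
We do not need the conditions that \cite[\S5.3]{MW} imposes on the valences, the cilia and the number of
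faces. Remark \ref{rem:conv} explains our convention for an edge that occurs twice in one face.

\subsubsection*{4. The tools are known, and the simplification lies in how they are combined.}

Comultiplying connections instead of multiplying functions is an idea of Bullock, Frohman and
Kania-Bartoszy\'nska \cite{BFK}. They obtain the invariance of the observables with a functor on
multitangles, whose relations are checked one at a time. Fusion comes from quasi-Poisson geometry
\cite{AKM}. Its quantum version extends Majid's braided tensor product \cite{Ma} and is found in
\cite{LS,Mo,Ko}. Our contraction map is a special case of the one in \cite{MW}, with precursors in
\cite{FR,AGS,BFK}. The normal form for words is the classical cut-and-paste argument for surfaces
\cite{Br}. Moves of this kind are applied to Hopf monoids, without $R$-matrices, in \cite{MV,HM}.

Invariance can also be approached through factorisation homology \cite{BBJ}, which requires excision
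and monadic reconstruction, or through skein algebras \cite{BFR,JR}, which require the
Reshetikhin--Turaev functor and a comparison theorem. In the related setting of Drinfeld categories,
Pulmann \cite{Pu} compares fused star products by means of the Kontsevich integral. These methods give
more, in particular coherent systems of isomorphisms, which we do not construct.

What we add is the reduction of Theorem 2 to the single identity \eqref{eq:key}, and of Theorem 3 to
the single identity \eqref{eq:mono}. The proof uses no tangle calculus, no category theory, no
multiplication table and no theorem on triangulations.

\subsection*{Organisation of the paper}

Section \ref{sec:graphs} describes ribbon graphs by words and brings them into a standard form.
Sections \ref{sec:theory}, \ref{sec:contract} and \ref{sec:flat} prove Theorems 1, 2 and 3,
respectively. Appendix \ref{sec:app} states the facts on Hopf algebras that we quote.

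\section{Geometrical background: ribbon graphs as words}\label{sec:graphs}

\subsection{Graphs and faces}

Each edge $e$ of a finite directed graph has a starting end $s(e)$ and a target end $t(e)$. We write
$\bar x$ for the end opposite to $x$. In a {\bf ciliated ribbon graph} $\Gamma$, the ends at each vertex
are linearly ordered. A vertex is thus a word, and $\Gamma$ is a collection of words in which every end
occurs once. We allow empty words, and we display only the vertices that change.

Let $x^-$ be the cyclic predecessor of $x$ in its word. The {\bf faces} are the cycles of the permutation
$x\mapsto\overline{x^-}$, together with one empty face for each empty word. A face of length one is a
{\bf monogon}. Let $V,E,F$ be the sets of vertices, edges and faces. Thickening $\Gamma$ gives a surface
$\dot\Sigma_\Gamma$ with $|F|$ boundary circles and Euler characteristic $|V|-|E|$. Capping these circles
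with discs gives a closed surface $\Sigma_\Gamma$.

\subsection{Moves and standard graphs}

\begin{definition}\label{def:moves}
Two ciliated ribbon graphs are {\bf equivalent}, $\Gamma\sim\Gamma'$, if they are related by renaming edges
and by the following moves and their inverses:
\begin{compactenum}[(a)]
\item {\bf Reversal} of the direction of an edge.
\item {\bf Contraction} $(xB)(A\bar xC)\to(ABC)$, where $x=s(e)$ and $A,B,C$ are arbitrary words.
\end{compactenum}
\end{definition}

A contraction just deletes $x$ and $\bar x$ from the cycles that contain them. So the moves identify the
faces of $\Gamma$ and $\Gamma'$, and they preserve $|V|-|E|$. Because of (a), we may ignore directions for
the rest of this section.

\begin{lemma}\label{lem:rotate}
For all words $A,B,C$ one has $(AB)\sim(BA)$ and $(xAB\bar xC)\sim(xBA\bar xC)$.
\end{lemma}
\begin{proof}
Contracting $(yA)(\bar yB)$ at $y$ gives $(AB)$, and contracting it at $\bar y$ gives $(BA)$. Hence
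\[
(xAB\bar xC)\sim(yxA)(\bar yB\bar xC)\sim(xAy)(\bar yB\bar xC)\sim(\bar yBAyC),
\]
and we rename $\bar y$ as $x$.
\end{proof}

So words may be read cyclically, and either of the two arcs between $x$ and $\bar x$ may be rotated. We call
this a {\bf rotation at $x$}. Apart from auxiliary edges, it contracts only the edge of $x$.

A {\bf block} is a word $ab\bar a\bar b$ or $z\bar z$. The {\bf standard graph} $\Gamma_{p,n}$ has one vertex,
which consists of $p$ blocks $a_ib_i\bar a_i\bar b_i$ followed by $n$ blocks $z_i\bar z_i$. Its faces are
the $n$ monogons $(\bar z_i)$ and one {\bf outer face} that contains all other ends.

\begin{proposition}\label{prop:standard}
Let $f$ be a face of a connected ribbon graph $\Gamma$. Then there is an equivalence $\Gamma\sim\Gamma_{p,n}$
that takes $f$ to the outer face. The surface $\dot\Sigma_\Gamma$ determines $p$ and $n$, and the surface
$\Sigma_\Gamma$ determines $p$.
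\end{proposition}
\begin{proof}
A block can be moved past any letter $w$. For $z\bar z$ this is one rotation at $z$, and rotations at
$a,b,a,b$ give
\[
(w\,ab\bar a\bar bC)\sim(ab\bar a\,w\,\bar bC)\sim(ab\,w\,\bar a\bar bC)\sim(a\,w\,b\bar a\bar bC)
\sim(ab\bar a\bar b\,wC).
\]

Contract a spanning tree. Rotate the resulting word $W$ so that its first letter, if there is one, lies in
$f$. Then pass to the equivalent graph $(\bar u)(uW)$. We shall never rotate at $u$, so $f$ remains the face
that contains $u$.

We collect the letters of $W$ into disjoint blocks, one block at a time, and put $u$ back in front after each
step. Call a letter of $W$ free if it is not yet in a block. Choose free letters $a,\bar a$ with the fewest free
letters between them. If there are none between them, move the intervening blocks past $\bar a$, so that
$a\bar a$ becomes a block. Otherwise let $b$ be a free letter between them. By minimality $\bar b$ is not
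between them, and rotations at $a,b,a$ give
\[
(aAbB\bar aC\bar bD)\sim(abBA\bar aC\bar bD)\sim(ab\bar aCBA\bar bD)\sim(ab\bar a\bar b\,DCBA).
\]
This creates a block and preserves the earlier ones, each of which lies within $A$, $B$, $C$ or $D$. When no
free letter is left, sort the blocks and contract the edge of $u$.

The last claim holds because $|F|=n+1$, $|V|-|E|=1-2p-n$ and $|V|-|E|+|F|=2-2p$.
\end{proof}

\section{The gauge theory of a ciliated ribbon graph}\label{sec:theory}

\subsection{Notation and conventions}\label{subsec:conv}

Let $K$ be a finite-dimensional ribbon Hopf algebra with $R$-matrix $R=\low R1\oo\low R2$ and grouplike element
$g$. We use Sweedler notation, and $r$ denotes a second copy of $R$.

A {\bf module coalgebra with slots $I$} is a $K^{\oo I}$-left module coalgebra $(X,\delta,\epsilon)$. In other
words, $X$ carries commuting left actions $c\mapsto h_ic$ of $K$, one for each $i\in I$, with
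\[
\delta(h_ic)=(\low h1)_{i'}(\low h2)_{i''}\,\delta(c),\qquad\epsilon(h_ic)=\epsilon(h)\epsilon(c).
\]
Here $i',i'',i'''$ denote the slot $i$ in the first, second and third factor of a tensor power of $X$. For
instance, $R_{i''j'}=(\low R1)_{i''}(\low R2)_{j'}$. A slot is {\bf trivial} if $K$ acts there by its counit.
Morphisms are coalgebra maps that commute with all actions. The slots of a tensor product are those of its
factors. The dual $X^*$ is a $K^{\oo I}$-right module algebra with $(\alpha\lhd h)(c)=\alpha(hc)$. An element
$\alpha$ is {\bf invariant} if $\alpha\lhd h=\epsilon(h)\alpha$ for all $h$. The invariants form a subalgebra.

Following \cite[\S3.3]{MW}, a {\bf Hopf algebra gauge theory} on $\Gamma$ is a $K^{\oo V}$-right module algebra
structure on the space $K^{*\oo E}$ of functions, with unit $1^{\oo E}$, such that:
\begin{compactenum}[(i)]
\item The functions of any one or two given edges are closed under multiplication.
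\item Functions of two edges without a common vertex commute, and their product is their tensor product.
\item On functions of an edge $e$ that is not a loop, $h\in K$ acts dually to $k\mapsto hk$ at the target
vertex, dually to $k\mapsto kS(h)$ at the starting vertex, and trivially at all other vertices.
\end{compactenum}
It is {\bf local} if the map $G^*$ that applies the comultiplication of $K^*$ to each edge is a morphism of
module algebras into a tensor product of such theories on the vertex neighbourhoods. The neighbourhood of $v$
consists of the edge ends at $v$ and has gauge transformations only at $v$.

\subsection{Fusion}

\begin{lemma}\label{lem:fusion}
Let $i\neq j$ be slots of a module coalgebra $X$. Replace them by one slot $ij$, and replace $\delta$ by
$\delta_{ij}$, where
\[
h_{ij}=(\low h1)_i(\low h2)_j,\qquad\delta_{ij}=R_{i''j'}\circ\delta .
\]
The result is a module coalgebra, the {\bf fusion} of $i$ and $j$. Morphisms remain morphisms under fusion.
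Fusion is associative, fusions of disjoint pairs commute, and fusion with a trivial slot changes nothing.
\end{lemma}
\begin{proof}
The identity $R\Delta=\Delta^{op}R$, applied in the slots $i'',j'$, gives
\begin{align*}
\delta_{ij}(h_{ij}c)&=R_{i''j'}(\low h1)_{i'}(\low h2)_{i''}(\low h3)_{j'}(\low h4)_{j''}\,\delta(c)\\
&=(\low h1)_{i'}(\low h2)_{j'}(\low h3)_{i''}(\low h4)_{j''}\,\delta_{ij}(c).
\end{align*}
By \eqref{eq:R1}, the maps $(\delta_{ij}\oo\id)\delta_{ij}$ and $(\id\oo\delta_{ij})\delta_{ij}$ are
$(\delta\oo\id)\delta$ followed by
\[
R_{i''j'}R_{i'''j''}R_{i'''j'}\qquad\text{and}\qquad R_{i'''j''}R_{i''j'}R_{i'''j'},
\]
respectively. Likewise, for a third slot $l$, the maps $\delta_{(ij)l}$ and $\delta_{i(jl)}$ are $\delta$
followed by
\[
R_{i''l'}R_{j''l'}R_{i''j'}\qquad\text{and}\qquad R_{i''l'}R_{i''j'}R_{j''l'}.
\]
In each line, the two products differ by exchanging factors that act in disjoint slots, so they agree. The claims
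on the counit and on trivial slots follow from $(\epsilon\oo\id)(R)=(\id\oo\epsilon)(R)=1$. The remaining
claims are immediate.
\end{proof}

Hence any word $A$ of distinct slots can be fused into a single slot, again called $A$. The empty word gives a
trivial slot. If we fuse a slot of $X$ with a slot of $Y$ in $X\oo Y$, the dual algebra is the {\bf braided
tensor product}
\begin{equation}\label{eq:braided}
(\alpha\oo\gamma)\cdot(\alpha'\oo\gamma')=\alpha\cdot(\alpha'\lhd\low R1)\oo(\gamma\lhd\low R2)\cdot\gamma'.
\end{equation}

\subsection{Edges, vertices and the algebra of functions}

\begin{lemma}\label{lem:edge}
The space $K$ is a module coalgebra with slots $t,s$, counit $\epsilon$ and
\[
h_tk=hk,\qquad h_sk=kS(h),\qquad\delta(k)=\Delta(k)R_{21}=R_{21}\Delta^{op}(k).
\]
The map $T(k)=gS(k)$ is a coalgebra automorphism that exchanges the two actions.
\end{lemma}
\begin{proof}
The two expressions for $\delta$ give
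\begin{equation}\label{eq:bimod}
\Delta(h)\delta(k)=\delta(hk)=\delta(h)\Delta^{op}(k),
\end{equation}
which implies compatibility with both actions. The two iterates of $\delta$ are the iterate of $\Delta$ multiplied
on the right by $R_{32}R_{31}R_{21}$ and by $R_{21}R_{31}R_{32}$. They agree by the Yang--Baxter equation. The
counit axioms follow from \eqref{eq:R2}.

We have $T(hk)=T(k)S(h)$, and $gS^2(h)=hg$ gives $T(kS(h))=hT(k)$. Finally, $T$ is bijective, preserves $\epsilon$,
and satisfies
\[
\delta(T(k))=(g\oo g)\Delta(S(k))R_{21}=(g\oo g)(S\oo S)(R_{21}\Delta^{op}(k))=(T\oo T)\delta(k).\qedhere
\]
\end{proof}

\begin{definition}\label{def:A}
For each edge $e$, let $K_e$ be a copy of this module coalgebra, with slots $t(e),s(e)$. The {\bf coalgebra of
connections} $\A_\Gamma$ is $\bigotimes_eK_e$, fused along the word of each vertex. Its dual $\A_\Gamma^*$ is the
{\bf algebra of functions}. The invariants of $\A_\Gamma^*$ form the {\bf algebra of observables} $\Obs_\Gamma$.
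\end{definition}

We now show that this is the algebra of \cite[\S\S3.4--3.5]{MW}. The construction there selects an end $\rho(e)$ of
each edge $e$. It equips each end $x$ of $e$ with the module algebra $K_x^*$ dual to $K_x=K$, with the action of
the slot $x$ and with the following structure.
\begin{center}\small
\begin{tabular}{l|l|l}
end $x$ & product of $\alpha,\beta\in K_x^*$ & comultiplication of $K_x$\\ \hline
$t(e)\neq\rho(e)$ & $\alpha\beta$ & $\Delta$\\
$s(e)\neq\rho(e)$ & $\beta\alpha$ & $\Delta^{op}$\\
$t(e)=\rho(e)$ & $\langle\low\beta1\oo\low\alpha1,R\rangle\,\low\beta2\low\alpha2$ & $R_{21}\Delta^{op}=\delta$\\
$s(e)=\rho(e)$ & $\langle\low\beta2\oo\low\alpha2,R\rangle\,\low\alpha1\low\beta1$ & $\Delta R_{21}=\delta$
\end{tabular}
\end{center}
The {\bf vertex algebra} $\A_v^*$ is the braided tensor product of the algebras $K_x^*$, in the order of the word $v$.
By \eqref{eq:braided}, it is dual to the fusion $\A_v$ of $\bigotimes_{x\in v}K_x$ along this word.

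\begin{theorem}\label{th:one}
The map $G^*:\A_\Gamma^*\to\bigotimes_v\A_v^*$ is an injective morphism of $K^{\oo V}$-module algebras, for every
choice of $\rho$. The algebra $\A_\Gamma^*$ is a local Hopf algebra gauge theory.
\end{theorem}
\begin{proof}
By \eqref{eq:bimod}, the multiplication map $K_{t(e)}\oo K_{s(e)}\to K_e$ is a surjective morphism of module
coalgebras for either choice of $\rho(e)$. Take the tensor product over all edges and fuse. This gives a surjective
morphism $G:\bigotimes_v\A_v\to\A_\Gamma$, and its dual is $G^*$.

Let $\Gamma'$ be obtained from $\Gamma$ by deleting some edges. Applying $\epsilon$ to these edges is a morphism
before fusion, if their slots are declared trivial on the target. It is therefore a morphism
$\A_\Gamma\to\A_{\Gamma'}$. So the functions of the remaining edges form a module subalgebra isomorphic to
$\A_{\Gamma'}^*$. Keeping one or two edges gives (i)--(iii) of \S\ref{subsec:conv}, because edges without a common
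vertex are not fused with each other. The same argument applies to each $\A_v^*$.
\end{proof}

\begin{remark}
In \cite{MW}, Theorem \ref{th:one} is also stated with a different $R$-matrix $R_v$ at each vertex. The proof above
covers this: fuse with $R_v$ at $v$, and define $K_e$ with the $R$-matrix of the vertex at $\rho(e)$. For topological
invariance we use a single $R$-matrix, as in \cite[\S4]{MW}.
\end{remark}

\section{Edge contraction and topological invariance}\label{sec:contract}

\begin{proposition}\label{prop:moves}
Each move $\Gamma\to\Gamma'$ of Definition \ref{def:moves} induces an algebra isomorphism $\Obs_\Gamma\cong\Obs_{\Gamma'}$.
For the reversal of $e$, it is dual to $T$ on $K_e$. For the contraction of $e$, it evaluates the variable of $e$ at
$1\in K$.
\end{proposition}
\begin{proof}
For a reversal, apply Lemma \ref{lem:edge} and fuse.

Consider the contraction $(xB)(A\bar xC)\to(ABC)$ with $x=s(e)$. Let $X$ be the tensor product of the coalgebras of all
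other edges, fused along $A$, $B$, $C$ and the unchanged vertices. Let $Y$ be $K_e\oo X$ with the slots $x$ and $B$ fused
into the slot $v=xB$. Since fusion is associative, $\A_\Gamma$ is $Y$ fused along $A\bar xC$, and $\A_{\Gamma'}$ is $X$ fused
along $ABC$. Define
\[
\pi:Y\to X,\qquad\pi(k\oo c)=k_B\,c .
\]
This map preserves the counit and takes the action in the slot $\bar x$ to the action in the slot $B$. It satisfies
$\pi\circ h_v=\epsilon(h)\pi$, because $h_v(k\oo c)=kS(\low h1)\oo(\low h2)_Bc$, and it commutes with the other actions.
Moreover,
\begin{equation}\label{eq:key}
(\pi\oo\pi)\,\delta_Y(k\oo c)=\big(\low k1\low R2\low r2\big)_{B'}\big(\low k2\low R1S(\low r1)\big)_{B''}\,\delta_X(c)
=\delta_X(k_Bc).
\end{equation}
Here $R$ comes from $K_e$ and $r$ comes from the fusion of $x$ with $B$. They cancel because $R\cdot(S\oo\id)(R)=1\oo1$.

Thus $\pi$ is a morphism of module coalgebras, if we match $\bar x$ with $B$ and let $v$ be trivial on $X$. After fusion it
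is a morphism $\pi:\A_\Gamma\to\A_{\Gamma'}$. As $\pi(1\oo c)=c$, its dual embeds $\A^*_{\Gamma'}$ into the subalgebra of
functions on $\Gamma$ that are invariant at $v$. Conversely, any such function $\alpha$ satisfies
\[
\alpha(k\oo c)=\alpha\big((\low k2)_v(\low k1\oo c)\big)=\alpha\big(\low k1S(\low k2)\oo(\low k3)_Bc\big)=\alpha(1\oo k_Bc).
\]
So $\alpha=\pi^*(\alpha(1\oo-))$, and $\pi^*$ is an isomorphism onto this subalgebra. Now take invariants at the other vertices.
\end{proof}

\begin{theorem}\label{th:two}
If $\dot\Sigma_\Gamma$ and $\dot\Sigma_{\Gamma'}$ are homeomorphic, then $\Obs_\Gamma\cong\Obs_{\Gamma'}$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:standard}, applied to each connected component, gives $\Gamma\sim\Gamma'$. Apply Proposition \ref{prop:moves}.
\end{proof}

\section{Curvature and flat connections}\label{sec:flat}

From now on $K$ is semisimple over a field of characteristic zero. Then $S^2=\id$, so we may take $g=1$ and $T=S$.
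A {\bf trace} is an element $\chi\in K^*$ with $\chi(hk)=\chi(kh)$. The Haar integral $\eta\in K^*$ is a trace.

\subsection{The curvature of a face}

Given a connection $k=\bigotimes_ek^e$, distribute each $k^e$ over the two ends of $e$ by setting
\[
d_{t(e)}\oo d_{s(e)}=k^e_{(1)}\oo S(k^e_{(2)}).
\]

\begin{definition}
Let $f=(x_1,\dots,x_q)$ be a face, with $x_{i+1}=\overline{x_i^-}$, and let $\chi$ be a trace. The {\bf curvature}
$c_f(\chi)\in\A^*_\Gamma$ is the function
\begin{equation}\label{eq:curv}
k\mapsto\chi(d_{x_q}\cdots d_{x_1})\prod_{x\notin f}\epsilon(d_x).
\end{equation}
We write $P_f=c_f(\eta)$.
\end{definition}

\begin{remark}\label{rem:conv}
The function \eqref{eq:curv} is $\chi$ applied to the holonomy around $f$, denoted $\mathrm{Hol}^*_f(\chi)$ in \cite[\S5]{MW}.
If $f$ passes an edge twice, the formula in \cite{MW} allots $k^e_{(1)}$ to the first passage and $k^e_{(2)}$ to the second.
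This agrees with \eqref{eq:curv} when such edges are directed along their first passage. That can be arranged for all faces at
once, since such an edge borders only one face. A convention is needed for the other direction, because $S$ reverses the
comultiplication. We transport the function by $T=S$, which gives \eqref{eq:curv} again. The same rule results from doubling the
edge, as the proofs in \cite[\S5]{MW} do. Up to conventions, it is the rule for the face operators of Kitaev models \cite{BMCA}.
\end{remark}

\begin{lemma}\label{lem:curv}
The curvatures $c_f(\chi)$ are observables. The isomorphisms of Proposition \ref{prop:moves} identify the curvatures of
corresponding faces.
\end{lemma}
\begin{proof}
As $S^2=\id$, the action of $h$ in the slot $x$ replaces $d_x\oo d_{\bar x}$ by $\low h1d_x\oo d_{\bar x}S(\low h2)$, whether $x$ is a
starting end or a target end. At a vertex $(y_1\cdots y_n)$, it therefore multiplies $d_{y_i}$ on the left by $\low h{2i-1}$ and
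$d_{\bar y_i}$ on the right by $S(\low h{2i})$. For each $i$ modulo $n$, the end $\bar y_i$ follows $y_{i+1}$ in its face. So
$d_{\bar y_i}$ and $d_{y_{i+1}}$ are either cyclically adjacent factors under $\chi$, or both are evaluated by the multiplicative
map $\epsilon$. Hence $h$ enters \eqref{eq:curv} only through
\[
S(\low h2)\low h3\oo\cdots\oo S(\low h{2n-2})\low h{2n-1}\oo S(\low h{2n})\low h1=\epsilon(h)\,1^{\oo n},
\]
and $c_f(\chi)$ is invariant.

Replacing $k^e$ by $S(k^e)$ exchanges $d_{t(e)}$ and $d_{s(e)}$. Setting $k^e=1$ deletes both from \eqref{eq:curv}. These are the
effects of reversal and contraction on the faces.
\end{proof}

\subsection{Monogons}

Let $\Gamma^+$ be obtained from $\Gamma$ by replacing a vertex $(B)$ with $(Bz\bar z)$, where $z=t(l)$ for a new loop $l$. The faces of
$\Gamma^+$ are the monogon $m=(\bar z)$ and one face $f^+$ for each face $f$ of $\Gamma$. Deleting $z$ from $f^+$, if it occurs there,
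gives $f$.

\begin{lemma}\label{lem:mono}
For all traces $\chi,\psi$:
\begin{compactenum}
\item The curvature $c_m(\chi)$ is central in $\A^*_{\Gamma^+}$, and $c_m(\chi)\cdot c_m(\psi)=c_m(\chi\psi)$.
\item The map $J:\alpha\mapsto\alpha\oo\eta$ is an algebra isomorphism $\Obs_\Gamma\to P_m\Obs_{\Gamma^+}$, and
$J(c_f(\chi))=P_m\cdot c_{f^+}(\chi)$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $L$ be $K_l$ with the slots $z,\bar z$ fused. Then $h$ acts on $L$ by $k\mapsto\low h1kS(\low h2)$, so traces are invariant elements
of $L^*$. The two expressions for $\delta$ give
\[
\delta_L(k)=\low k1\low R2S(\low r2)\oo\low r1\low k2\low R1=\low R2\low k2S(\low r2)\oo\low r1\low R1\low k1 .
\]
Apply $\id\oo\chi$ to the first expression and $\chi\oo\id$ to the second, and move the leg of $r$ cyclically under $\chi$. The
$R$-matrices cancel, because $(\id\oo S)(R)=R^{-1}$. Both results equal $\low k1\chi(\low k2)$. Hence
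\begin{equation}\label{eq:mono}
\gamma\cdot\chi=\chi\cdot\gamma=\gamma\chi\qquad\text{for all }\gamma\in L^*,
\end{equation}
where the dot is the product of $L^*$ and $\gamma\chi$ is the product in the Hopf algebra $K^*$.

The algebra $\A_{\Gamma^+}^*$ is the braided tensor product of $\A_\Gamma^*$ and $L^*$. The $R$-matrix in \eqref{eq:braided} drops out
if $\gamma$ or $\alpha'$ is invariant. Therefore
\[
(1\oo\chi)\cdot(\alpha\oo\gamma)=(\alpha\oo\gamma)\cdot(1\oo\chi)=\alpha\oo\gamma\chi,\qquad
(\alpha\oo\eta)\cdot(\alpha'\oo\eta)=(\alpha\cdot\alpha')\oo\eta .
\]
Since $c_m(\chi)=1\oo(\chi\circ S)$, the first identity proves 1.

As $P_m=1\oo\eta$ and $\gamma\eta=\gamma(1)\eta$, it also gives $P_m\cdot\beta=J(\beta|_{k^l=1})$ for every $\beta\in\A^*_{\Gamma^+}$. With the
second identity, this shows that $J$ is an algebra isomorphism $\A_\Gamma^*\to P_m\A^*_{\Gamma^+}$. It is equivariant because $\eta$ is
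invariant, so we may pass to invariants. Finally, $c_{f^+}(\chi)|_{k^l=1}=c_f(\chi)$ by \eqref{eq:curv}.
\end{proof}

\subsection{The quantum moduli algebra}

\begin{theorem}\label{th:central}
For every face $f$ and all traces $\chi,\psi$, the curvature $c_f(\chi)$ is central in $\Obs_\Gamma$, and
$c_f(\chi)\cdot c_f(\psi)=c_f(\chi\psi)$. In particular, $P_f$ is a central idempotent.
\end{theorem}
\begin{proof}
Form $\Gamma^+$ by adding a monogon $m$ to the component of $f$. By Proposition \ref{prop:standard}, this component is equivalent to a
standard graph with $m$ as its outer face. There $f^+$ is a monogon $(\bar z_i)$. After rotating the word and reversing the edge if
necessary, Lemma \ref{lem:mono}(1) applies to it. By Lemma \ref{lem:curv}, the claims then hold for $f^+$ in $\Obs_{\Gamma^+}$. Multiply by
$P_m$ and apply $J^{-1}$.
\end{proof}

\begin{definition}
The {\bf quantum moduli algebra}, or algebra of observables on flat connections, is $\M_\Gamma=\big(\prod_{f\in F}P_f\big)\Obs_\Gamma$.
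\end{definition}

\begin{theorem}\label{th:three}
If $\Sigma_\Gamma$ and $\Sigma_{\Gamma'}$ are homeomorphic, then $\M_\Gamma\cong\M_{\Gamma'}$.
\end{theorem}
\begin{proof}
Equivalent graphs have isomorphic moduli algebras by Lemma \ref{lem:curv}. By Lemma \ref{lem:mono}(2), the map $J$ restricts to an
isomorphism $\M_\Gamma\to\M_{\Gamma^+}$. Using Proposition \ref{prop:standard}, we may therefore replace each component first by
$\Gamma_{p,n}$ and then by $\Gamma_{p,0}$. The resulting graph depends only on the closed surface.
\end{proof}

\appendix
\section{Identities in Hopf algebras}\label{sec:app}

The following facts can be found in the textbooks \cite{Ma,Ra}. An $R$-matrix for $K$ is an invertible element $R\in K\oo K$ with
\begin{equation}\label{eq:R1}
R\,\Delta(h)=\Delta^{op}(h)R,\qquad(\Delta\oo\id)(R)=R_{13}R_{23},\qquad(\id\oo\Delta)(R)=R_{13}R_{12}.
\end{equation}
It satisfies the Yang--Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ and
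\begin{equation}\label{eq:R2}
\begin{gathered}
(\epsilon\oo\id)(R)=(\id\oo\epsilon)(R)=1,\qquad(S\oo S)(R)=R,\\
(S\oo\id)(R)=(\id\oo S^{-1})(R)=R^{-1}.
\end{gathered}
\end{equation}
A ribbon Hopf algebra has an invertible element $g$ with $\Delta(g)=g\oo g$ and $gS^2(h)=hg$ for all $h\in K$. This is the only
consequence of the ribbon structure that we use.

If $K$ is finite-dimensional and semisimple over a field of characteristic zero, then $S^2=\id$ and $K^*$ is semisimple, by the theorems
of Larson and Radford. In this case $K^*$ has a unique Haar integral $\eta$, characterised by $\eta(1)=1$ and
$\gamma\eta=\eta\gamma=\gamma(1)\eta$ for all $\gamma\in K^*$. It satisfies $\eta\circ S=\eta$ and $\eta(hk)=\eta(kh)$.

\end{document}
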